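\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{{\rm poly}}
\def\tr{{\rm Tr}}
\newcommand{\stmt}[1]{\par\medskip\noindent{\it #1}~~}

\begin{document}

\title{Optimal locking of classical correlation with efficient circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A key of $l$ bits can multiply the classical mutual information of a
bipartite quantum state by at most $2^l$, apart from an additive $l$.
For long messages and $l\ge2$, this limit has been approached using
Haar-random bases, which require exponentially many gates. We approach it
with circuits of polynomial size. For any fixed $l$ and $\eps>0$, we
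deterministically construct separable states of $O(n)$ qubits whose
correlation the key raises from at most $(1+\eps)2^{-l}n+O(1)$ bits to
$n+l$ bits. We also show that the optimal factor for $l$ qubits of
two-way communication is $4^l$, with an upper bound that does not depend
on the dimension.
\end{abstract}

\maketitle

The uncertainty principle limits what can be learned from a quantum
system by someone who does not know how to measure it. DiVincenzo,
Horodecki, Leung, Smolin and Terhal \cite{DHLST} found a consequence for
correlations: a short message that names the right measurement can
release far more correlation than it carries. This effect is called
locking.

The relevant quantity is the classical mutual information of a bipartite
state \cite{THLD},
\begin{equation}
I_c(\rho)=\max_{M_A\ot M_B} I(A\!:\!B),
\end{equation}
where $I(A\!:\!B)$ is the Shannon mutual information between the outcomes
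of the local measurements $M_A$ and $M_B$. We write $\rho$ for the
initial state, $\rho'$ for the state after communication, and $\log$ for
the binary logarithm. Reference \cite{DHLST} encodes $n$ random bits in
one of two conjugate bases, so that a one-bit key raises $I_c$ from $n/2$
to $n+1$. It also proves that $l$ bits of one-way communication always
satisfy
\begin{equation}
I_c(\rho)\ \ge\ 2^{-l}\,\big(I_c(\rho')-l\big).
\label{eq:guess}
\end{equation}
The example attains this bound for $l=1$.

Longer keys have proved harder to use. Adding mutually unbiased bases can
leave $I_c(\rho)$ at $n/2$ \cite{BW}. Anticommuting observables attain
(\ref{eq:guess}) for every $l$, but encode only one bit \cite{WW}. Strong
locking of long messages was first obtained from random unitaries
\cite{HLSW,DFHL,FHS}. Adamczak, Lata{\l}a, Pucha{\l}a and \.Zyczkowski
\cite{ALPZ} proved an uncertainty relation for $2^l$ Haar-random bases
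that gives $I_c(\rho)\le2^{-l}n+O(1)$, and its additive term has recently
been determined \cite{ABBG}. Such bases take exponentially many gates to
implement. Fawzi, Hayden and Sen \cite{FHS} gave efficient schemes with
$I_c(\rho)\le\eps n$, but their keys have $O(\log(n/\eps))$ bits and so
grow with the message. For a key of fixed length and large $n$, we know
of no published efficient scheme that improves on the original factor of
two.

Here we show that efficient circuits achieve the full factor $2^l$. The
key selects one of several registers to hold the ciphertext, and it also
selects the basis in which a second, longer key is stored. Monogamy of
entanglement then prevents Bob from doing well for two values of the key
at once. Our main results are as follows.

\noindent$\bullet$ For all $n$, $l$ and $\eps$, circuits of size
$\poly(n,2^l,1/\eps)$ prepare a separable state and unlock it with an
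$l$-bit key, where (Theorem 1)
\begin{equation}
\begin{aligned}
I_c(\rho)&\le(1+\eps)2^{-l}n+O\big(l+\log\tfrac1\eps\big),\\
I_c(\rho')&=n+l .
\end{aligned}
\label{eq:main}
\end{equation}
With $\eps=1/n$ this meets (\ref{eq:guess}) up to $O(l+\log n)$ bits. A
variant makes $I_c(\rho)$ smaller than any fixed constant with a key of
$\log n+O(\log\log n)$ bits, which is optimal to leading order
(Corollary 1).

\noindent$\bullet$ The bound (\ref{eq:guess}) also holds for two-way
classical communication. For $l$ qubits of two-way communication, and in
any dimension (Theorem 2),
\begin{equation}
I_c(\rho')\le 2l+4^l I_c(\rho)+2^l\sqrt{2I_c(\rho)/\ln2}\,.
\label{eq:quantum}
\end{equation}
Our states, supplemented by $l$ EPR pairs, show that the factor $4^l$ is
optimal.

We begin with the form of the states. An {\em $(L,n)$-family} is a list
of unitaries $U_1,\dots,U_L$ on $N\ge n$ qubits. Its $t$th measurement
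applies $U_t$ and reads the first $n$ qubits. The projector onto a set of
outcomes $S\subseteq\{0,1\}^n$ is
\[
\Pi_t(S)=U_t^\dag\Big(\sum_{m\in S}\proj m\ot I\Big)U_t .
\]
The family defines the state
\begin{equation}
\rho=\frac1{L2^N}\sum_{t,m}\proj{t,m}_A\ot\Pi_t(\{m\})_B .
\label{eq:state}
\end{equation}
To prepare it, Alice draws $t$ and $m$, pads $m$ with $N-n$ random bits,
applies $U_t^\dag$, and gives the result to Bob. She keeps no record of
the padding. Once she announces $t$, Bob recovers $m$ without error, so
$I_c(\rho')=n+\log L$.

Below, $p_t$ denotes the outcome distribution of the $t$th measurement on
a given $N$-qubit state. Circuits may use work qubits that start and end
in $\ket0$. The constants in $O(\cdot)$ and $\poly(\cdot)$ are absolute.

\stmt{Theorem 1}
Let $n,l\ge1$, $L=2^l$ and $0<\eps\le1$. There is an $(L,n)$-family on
$N\le n\,\poly(L/\eps)$ qubits, with circuits of size $\poly(n,L,1/\eps)$,
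for which the state (\ref{eq:state}) satisfies (\ref{eq:main}) and every
$N$-qubit state obeys
\begin{equation}
\frac1L\sum_t H(p_t)\ge\Big(1-\frac{1+\eps}L\Big)n
-O\Big(\log\frac L\eps\Big).
\label{eq:eur}
\end{equation}
(a) A deterministic algorithm outputs the circuits in time
$2^{\poly(L/\eps)}\poly(n)$.

\noindent(b) A randomized algorithm outputs them in time
$\poly(n,L,1/\eps)$, with failure probability at most $\eps/2L$. If its
coins are included in Bob's system, the resulting state satisfies
(\ref{eq:main}) and the bound on $N$ with no probability of failure.
\medskip

For fixed $L$, part (a) gives an explicit uncertainty relation whose
coefficient is arbitrarily close to $1-1/L$. This coefficient cannot be
exceeded, since one measurement can always be given a definite outcome.
Part (b) gives a single, efficiently preparable state even when $L$ and
$1/\eps$ are polynomial in $n$.

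The proof uses two operator inequalities. The first is standard. The
second is a version, for lists of guesses, of the monogamy principle of
Refs.~\cite{Berta,TFKW}: two separate parties cannot both predict
conjugate measurements on a third system.

\stmt{Lemma 1}
(a) If projectors $P_1,\dots,P_k$ satisfy $\|P_iP_j\|\le\eta$ for
$i\ne j$, then $\|\sum_iP_i\|\le1+(k-1)\eta$.

\noindent(b) Let $\{e_a\}$ and $\{f_b\}$ be mutually unbiased bases of
$\mathbb C^D$. Let $Q_a$ be projectors on a second system and $Q'_b$
projectors on a third, with $\sum_aQ_a\le cI$ and $\sum_bQ'_b\le cI$.
Then $P=\sum_a\proj{e_a}\ot Q_a\ot I$ and
$P'=\sum_b\proj{f_b}\ot I\ot Q'_b$ satisfy $\|PP'\|\le c/\sqrt D$.

\medskip\noindent{\em Proof}:
(a) The operator $\sum_iP_i$ has the same norm as the block matrix
$[P_iP_j]$. The norm of a block matrix is at most that of the scalar
matrix of its block norms, which here is at most $1+(k-1)\eta$.

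(b) Take unit vectors $\xi=\sum_ae_a\ot\xi_a$ and
$\zeta=\sum_bf_b\ot\zeta_b$ in the ranges of $P$ and $P'$. Then
$Q_a\xi_a=\xi_a$ and $Q'_b\zeta_b=\zeta_b$. Since $Q_a$ and $Q'_b$
commute, $\braket{\xi_a}{\zeta_b}=\braket{Q'_b\xi_a}{Q_a\zeta_b}$. The
Cauchy--Schwarz inequality gives
\[
|\braket\xi\zeta|^2\le\frac1D\sum_{a,b}\|Q'_b\xi_a\|^2
\sum_{a,b}\|Q_a\zeta_b\|^2\le\frac{c^2}D.\quad\Box
\]

The {\em density} of a set of strings is the fraction of all strings of
that length which it contains. We call a family
{\em $(\delta,\eta)$-separated} if
\[
\|\Pi_t(S)\,\Pi_{t'}(S')\|\le\eta
\]
whenever $t\ne t'$ and $S,S'$ have density at most $\delta$. As in
Refs.~\cite{RPZ,ALPZ}, such norm bounds control entropies.

\stmt{Lemma 2}
For any $(L,n)$-family, the state (\ref{eq:state}) obeys
\begin{equation}
I_c(\rho)\le\max\ \frac1L\sum_t\big[n-H(p_t)\big],
\label{eq:deficit}
\end{equation}
where the maximum is over $N$-qubit states. If the family is
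$(\delta,\eta)$-separated, the right side is at most
$(1/L+\eta)n+\log(1/\delta)$.

\medskip\noindent{\em Proof}:
The first step follows Ref.~\cite{DHLST}. Alice's system is classical, so
her best measurement reads $(t,m)$. Let Bob use the POVM $\{E_y\}$. Given
$y$, the key $t$ is uniform. Given $y$ and $t$, the message has the
distribution $p_t$ of the state $E_y/\tr E_y$. This proves
(\ref{eq:deficit}).

Now fix a state and let $S_t=\{m:p_t(m)>2^{-n}/\delta\}$. These sets have
density at most $\delta$, so Lemma 1(a) gives
\begin{equation}
\sum_tp_t(S_t)\le1+(L-1)\eta .
\label{eq:heavy}
\end{equation}
Also, $n-H(p_t)=\sum_mp_t(m)\log(2^np_t(m))$ is at most
$n\,p_t(S_t)+\log(1/\delta)$. Average over $t$. $\Box$
\medskip

It remains to build separated families. We use mutually unbiased bases
and randomness extractors, a combination due to Indyk \cite{Indyk} and
brought to locking in Ref.~\cite{FHS}.

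For the bases we take a standard finite-field construction
(cf.~\cite{WF}). Label the basis states of $2a$ qubits by
$u,v\in\mathbb F_{2^a}$. For $j\in\mathbb F_{2^a}$, let $F_j$ multiply
$\ket{u,v}$ by $(-1)^{{\rm tr}(juv)}$, where tr is the field trace, and
then apply a Hadamard gate to each qubit. For $j\ne j'$, each entry of
$F_jF_{j'}^\dag$ has the form
\[
4^{-a}\sum_{u,v}(-1)^{{\rm tr}((j+j')uv+\lambda u+\mu v)} .
\]
The sum over $v$ vanishes for all but one $u$, so the entry has modulus
$2^{-a}$. Thus the vectors $\ket x_j=F_j^\dag\ket x$ form $2^a$ mutually
unbiased bases. We number them and refer to ``basis $j$.''

For the extractor we use Theorem 1.5 of Guruswami, Umans and Vadhan
\cite{GUV}. For $w\ge2n$ and $0<\delta\le1/2$, it provides a function
\[
{\rm Ext}:\{0,1\}^w\times\{0,1\}^s\to\{0,1\}^n,
\]
with $s=O(\log(w/\delta))$ and computable in time $\poly(w,1/\delta)$,
that has the following property. If no value of $x$ has probability above
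$2^{-2n}$, and the seed $\sigma$ is uniform and independent of $x$, then
${\rm Ext}(x,\sigma)$ is within total variation distance $\delta$ of
uniform. By adding unused bits we may assume $s\ge\log(1/\delta)$.

The main step turns a separated family with $s$-bit outcomes into one
with $n$-bit outcomes.

\stmt{Lemma 3}
Let $R\ge4$ be a power of $4$, $L\le\sqrt R$ and $w=4n+4\log R$, and let
$\delta$ and $s$ be as above. Any $(2\delta,R^{-2})$-separated
$(R,s)$-family on $g$ qubits yields a $(\delta,5/\sqrt R)$-separated
$(L,n)$-family on
\[
N=n+\log R+L(Rw+2\log R+g)
\]
qubits. Each new circuit consists of $\poly(n,R,1/\delta)$ gates and one
controlled use of each of the $R$ given circuits.
\medskip

The idea is to store the long key of an extractor-based scheme inside
Bob's system. Locking is not composable in general \cite{KRBM}, and here
the danger is a measurement that entangles the stored key with the
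ciphertext. We therefore give each setting its own ciphertext register,
so that Lemma 1(b) applies. One such layer is optimal up to a factor of
five, and a second layer removes that factor.

\medskip\noindent{\em Proof}:
The system consists of a register $Z$ of $n$ qubits, a register $K$ of
$\log R$ qubits, and $L$ compartments. Each compartment contains a
register $J$ of $2\log R$ qubits, a register $G$ of $g$ qubits, and
registers $X_1,\dots,X_R$ of $w$ qubits each. The $t$th measurement acts
only on $Z$, $K$ and compartment $t$:
\begin{enumerate}
\item Measure $K$ in basis $t$, obtaining $r\in\{1,\dots,R\}$.
\item Measure $J$ in basis $r$, obtaining $j\in\{1,\dots,R^2\}$.
\item Measure $X_r$ in basis $j$, obtaining $x\in\{0,1\}^w$.
\item Apply the $r$th measurement of the given family to $G$, obtaining
$\sigma\in\{0,1\}^s$.
\item Read $z$ from $Z$ and output $z\oplus{\rm Ext}(x,\sigma)$.
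\end{enumerate}
Enough bases are available, since $K$, $J$ and $X_r$ have $\sqrt R$, $R$
and $2^{2n}R^2$ of them. The unitary $U_t$ performs these basis changes
as controlled operations and then adds ${\rm Ext}(x,\sigma)$ into $Z$.
This gives the stated costs.

We first study one compartment. Fix $S$ of density at most $\delta$, and
put $T_x=\{\sigma:{\rm Ext}(x,\sigma)\in S\}$. Write $\Gamma_r(T)$ for
the projectors of the given family. The event ${\rm Ext}(x,\sigma)\in S$
in steps 2--4 has the projector
\[
Q_r(S)=\sum_{j,x}\proj j_r^{J}\ot\proj x_j^{X_r}\ot\Gamma_r(T_x)^G .
\]
We claim that
\begin{equation}
\sum_{r=1}^RQ_r(S)\le5I .
\label{eq:five}
\end{equation}

Let $W$ be the set of $x$ for which $T_x$ has density above $2\delta$.
Then $|W|<2^{2n}$, by the usual sampling argument \cite{Zuck}. Indeed,
otherwise a uniform element of $W$ would be a valid input to the
extractor, and yet the output would lie in $S$ with probability above
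$2\delta$. Splitting the sum according to whether $x\in W$ gives
$Q_r(S)\le P_r+P'_r$, with projectors
\begin{align*}
P_r&=\sum_j\proj j_r^J\ot B_j^{X_r},\qquad
B_j=\sum_{x\in W}\proj x_j,\\
P'_r&=\sum_j\proj j_r^J\ot C_{rj},\\
C_{rj}&=\sum_{x\notin W}\proj x_j^{X_r}\ot\Gamma_r(T_x)^G .
\end{align*}

Consider the $P_r$. For $j\ne j'$, the Hilbert--Schmidt norm gives
$\|B_jB_{j'}\|\le|W|2^{-w/2}<R^{-2}$. There are $R^2$ values of $j$, so
$\sum_jB_j\le2I$ by Lemma 1(a). For $r\ne r'$ the registers $X_r$ and
$X_{r'}$ are distinct. Lemma 1(b), with $D=R^2$ and $c=2$, therefore
gives $\|P_rP_{r'}\|\le2/R$. Hence $\sum_rP_r\le3I$.

Next consider the $P'_r$. For $r\ne r'$, the product $C_{rj}C_{r'j'}$ is
block diagonal with respect to basis $j$ of $X_r$ and basis $j'$ of
$X_{r'}$. Its nonzero blocks are $\Gamma_r(T_x)\Gamma_{r'}(T_{x'})$ with
$x,x'\notin W$. Each has norm at most $R^{-2}$, because the given family
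is separated. With respect to bases $r$ and $r'$ of $J$, the operator
$P'_rP'_{r'}$ is an $R^2\times R^2$ block matrix with blocks
$\pm R^{-1}C_{rj}C_{r'j'}$. Thus
\[
\|P'_rP'_{r'}\|\le R^2\cdot R^{-1}\cdot R^{-2}=1/R ,
\]
and $\sum_rP'_r\le2I$. This proves (\ref{eq:five}).

For the whole system we have
\[
\Pi_t(S)=\sum_z\proj z^Z\ot\sum_r\proj r_t^K\ot Q_r(S\oplus z),
\]
where $Q_r$ acts on compartment $t$. These operators are block diagonal
in $z$, and $S\oplus z$ has the same density as $S$. Different values of
$t$ use different compartments and mutually unbiased bases of $K$. In
each block we may therefore apply Lemma 1(b) with $D=R$ and, by
(\ref{eq:five}), $c=5$. This gives
$\|\Pi_t(S)\Pi_{t'}(S')\|\le5/\sqrt R$. $\Box$

\medskip\noindent{\em Proof of Theorem 1}:
As in code concatenation, we shrink the problem until it can be solved by
search. Put $\eta=\eps/2L$. Let $R_1$ be the least power of $4$ that is
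at least $25/\eta^2$, and set
\[
R_2=64R_1^4,\qquad R_3=64R_2^4,\qquad\delta=R_3^{-12}/8 .
\]
The $R_i$ and $1/\delta$ are $\poly(1/\eta)$ and do not depend on $n$.
Moreover $\sqrt{R_1}\ge L$, $5/\sqrt{R_1}\le\eta$,
$\sqrt{R_{i+1}}\ge R_i$ and $5/\sqrt{R_{i+1}}\le R_i^{-2}$.

We seek a $(\delta,\eta)$-separated $(L,n)$-family, and apply Lemma 3
three times. The $i$th application has $R=R_i$ and leaves us in need of a
$(2^i\delta,R_i^{-2})$-separated $(R_i,s_i)$-family. Here $s_0=n$ and
$2^{s_i}\le\poly(s_{i-1}/\eta)$. The last family thus has $D=2^{s_3}$
outcomes, where
\begin{equation}
R_3^{12}\le D\le\poly(\log\log4n,\,1/\eta).
\label{eq:small}
\end{equation}

Lemma 4 in the Appendix supplies such a family on $s_3$ qubits, with
circuits of size $\poly(D)$. It can be found deterministically in time
$2^{\poly(D)}$, which by (\ref{eq:small}) is at most
$2^{\poly(1/\eta)}\poly(n)$. It can also be sampled in time $\poly(D)$,
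with failure probability at most $1/R_3\le\eta$. The costs in Lemma 3
then give $N\le n\,\poly(1/\eta)$ and circuit size $\poly(n,1/\eta)$.
Lemma 2 gives (\ref{eq:main}) and (\ref{eq:eur}).

Finally, let $\rho_\omega$ be the state (\ref{eq:state}) obtained from
the coins $\omega$, and let
$\rho=\sum_\omega\Pr(\omega)\,\rho_\omega\ot\proj\omega_B$. The coins
occupy $\poly(D)$ bits and are independent of $(t,m)$. Conditioning on
them shows that $I_c(\rho)\le\sum_\omega\Pr(\omega)I_c(\rho_\omega)$.
Even when the sampling fails, (\ref{eq:deficit}) gives
$I_c(\rho_\omega)\le n$. Hence
\[
I_c(\rho)\le(1/L+2\eta)n+\log(1/\delta).
\]
Bob can decode for every $\omega$ once he has $t$, so (\ref{eq:main})
holds. $\Box$
\medskip

The additive term in (\ref{eq:main}) can be removed by hashing the
message with a few more key bits. The Appendix proves the following.

\stmt{Corollary 1}
For $n\ge4$ and $0<\eps\le1/2$, there is a separable state with
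$I_c(\rho)\le\eps$ and $I_c(\rho')=n+l$, where the key has length
\[
l=\log n+O\big(\log\log n+\log(1/\eps)\big).
\]
The state can be prepared and unlocked in time $\poly(n,1/\eps)$.
\medskip

By (\ref{eq:guess}), any such state needs $l\ge\log(n/\eps)$, whether or
not it is efficient. The corollary therefore gives the shortest possible
key, up to a factor $1+o(1)$, whenever $\eps=n^{-o(1)}$.

We now ask whether other kinds of communication can unlock more. For
two-way quantum communication, Theorem 2 of Ref.~\cite{DHLST} applies to
local dimension $d$ only when $I_c(\rho)=O(d^{-2})$, and its bound
contains a factor $d^2$. The next result applies to every state. As
usual, the order in which the parties speak is fixed in advance.

\stmt{Theorem 2}
If $\rho'$ is obtained from $\rho$ by local operations and $l$ bits of
two-way communication, then $I_c(\rho')\le l+2^lI_c(\rho)$. If $l$ qubits
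are exchanged instead, then (\ref{eq:quantum}) holds.
\medskip

The proof, given in the Appendix, extends the key-guessing argument of
Ref.~\cite{DHLST}. Guessing the transcript costs a factor $2^l$. For
quantum messages, removing the interference between transcripts costs a
second factor $2^l$.

To see that both factors are needed, take the state $\rho$ of Theorem 1
with a key of $2l$ bits, and add $l$ EPR pairs. This raises $I_c$ by at
most $l$. Indeed, we may assume that Alice's outcome consists of $(t,m)$
and the result $a$ of a measurement on her halves of the pairs. If $y$ is
Bob's outcome, then
\[
I(tma\!:\!y)=I(tm\!:\!y)+I(a\!:\!y\,|\,tm)\le I_c(\rho)+l .
\]
The bound on the first term holds because Bob's halves are independent of
$\rho$, and the bound on the second is Holevo's. Superdense coding
\cite{BWi} now conveys the key in $l$ qubits and produces at least $n+2l$
bits of correlation. As $n\to\infty$ and then $\eps\to0$, the ratio of
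final to initial correlation approaches $4^l$.

The price of efficiency in Theorem 1 is the size of Bob's system. For
fixed $L$ and $\eps$ and large $n$, he holds $O(L^3/\eps^2)$ qubits per
message bit. Random bases need only one, and the efficient schemes of
Ref.~\cite{FHS} with logarithmic keys need about four. Those schemes also
satisfy a stronger secrecy criterion, in total variation distance, which
we do not claim for Theorem 1.

Two questions remain open. Our measurements have projectors of high rank,
so we have not solved the problem, stated in Ref.~\cite{ALPZ}, of finding
explicit {\em bases} with the optimal uncertainty relation. Our method
needs disjoint registers for different keys and so cannot reach $N=n$. It
would also be useful to have a closed form for the innermost family,
since an efficient one would make the deterministic construction
polynomial in $L/\eps$ as well as in $n$.

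\appendix
\section{Appendix}

\subsection{The innermost family}

Random bases are separated because their small submatrices have small
norm. Sharper estimates appear in Ref.~\cite{ALPZ}, but a standard net
argument is enough here.

\stmt{Lemma 4}
Let $R\ge4$ and $D=2^s\ge R^{12}$ be powers of two. There is an
$(R^{-12},R^{-2})$-separated $(R,s)$-family on $s$ qubits with circuits
of size $\poly(D)$. It can be found deterministically in time
$2^{\poly(D)}$, or in time $\poly(D)$ with failure probability at most
$1/R$.

\medskip\noindent{\em Proof}:
Put $\theta=R^{-2}$ and $k=DR^{-12}$, and let $V_1,\dots,V_R$ be
independent Haar unitaries. We must bound the norms of the $k\times k$
submatrices of $V_rV_{r'}^\dag$ for $r\ne r'$.

For each set of $k$ coordinates, choose a $1/4$-net of the unit vectors
supported there, with at most $9^{2k}$ points. Together these nets have
at most $\binom Dk9^{2k}\le(81eR^{12})^k$ points. The norm of a submatrix
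is at most twice its largest matrix element between net points. For fixed
unit vectors $\xi$ and $\zeta$,
\[
\Pr\big[\,|\bra\xi V_rV_{r'}^\dag\ket\zeta|>\theta/8\,\big]
=(1-\theta^2/64)^{D-1},
\]
which is at most $e^{-D\theta^2/128}$. For $R\ge4$ we have
$2R^{-12}\ln(81eR^{12})\le\theta^2/256$. By the union bound, all the
submatrices have norm at most $\theta/4$, except with probability at most
\[
R^2e^{-D\theta^2/256}\le R^2e^{-R^8/256}\le1/2R .
\]

Any unitary on $s$ qubits can be approximated, up to a phase, within
$\theta/16$ in operator norm by $\poly(D)$ gates from a fixed finite
universal set. The circuit can be computed in time $\poly(D)$ \cite{SK}.
Changing each $V_r$ by at most $\theta/8$ changes the submatrix norms by
at most $\theta/4$. In particular, some list of such circuits has all
norms at most $\theta/2$.

The deterministic algorithm tries every list of $R$ circuits of this
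size. For each list it computes the at most $R^24^D$ norms to accuracy
$\theta/4$, and accepts if no computed value exceeds $3\theta/4$. Some
list is accepted, and any accepted list has all norms at most $\theta$.

The randomized algorithm applies the Gram--Schmidt process to complex
Gaussian matrices. With $\poly(D)$ bits of precision, this gives Haar
unitaries to within $\theta/16$, except with probability at most $1/2R$.
It then compiles them as above, and outputs identity circuits if the
computation breaks down. $\Box$

\subsection{Vanishing initial correlation}

We prove Corollary 1. Outside the sets $S_t$ of Lemma 2, the outcome
falls short of full min-entropy by only $O(\log(n/\eps))$ bits. Such a
string can be made nearly uniform with a very short seed, by the method
of Ref.~\cite{GW}.

Let $L$ be the least power of two that is at least $10n/\eps$. Run the
randomized construction in the proof of Theorem 1 with $\eta=1/L$. For
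any $b$, it gives a $(\delta,1/L)$-separated $(L,n+b)$-family, except
with probability $1/L$. Here $1/\delta=\poly(L)$ does not depend on $b$.
Put
\[
\Delta=\log(2/\delta),\qquad\gamma=\frac{\eps}{6(\Delta+2)},\qquad
\beta=\gamma2^{-\Delta}.
\]

We need two efficiently computable functions. The first is a generator
${\rm Gen}:\{0,1\}^k\to\{0,1\}^n$, with $k=O(\log(n/\beta))$, on whose
output every nontrivial character has mean at most $\beta$ in modulus
\cite{NN}. The second is the extractor of Ref.~\cite{GUV} with error
$\gamma$, output length $k$, and input length
\[
b=2k+\Delta+\lceil\log(1/\gamma)\rceil .
\]
Its seed $u$ has $O(\log(b/\gamma))$ bits. When $k$ exceeds a
sufficiently large constant times $\log(b/\gamma)$, the extractor can be
taken to be strong, meaning that the seed and output are jointly within
$\gamma$ of uniform. We ensure this by padding, keeping
$k,b=O(\log(n/\eps))$.

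Split an outcome into parts $m_1$ and $m_2$ of $n$ and $b$ bits, and
define
\[
h_u(m_1,m_2)=m_1\oplus{\rm Gen}({\rm Ext}(m_2,u)).
\]
Replacing $m_1$ by $h_u(m_1,m_2)$ is reversible. Composing this map with
$U_t$ gives a family with $n$-bit outcomes and key $(t,u)$. The key has
the length stated in the corollary.

Suppose first that no value of $(m_1,m_2)$ has probability above
$2^{\Delta-n-b}$. The values of $m_1$ with probability below
$\gamma2^{-n}$ have total weight at most $\gamma$. Given any other value,
no value of $m_2$ has probability above $2^{-2k}$. So replacing
${\rm Ext}(m_2,u)$ by an independent uniform string $v$ changes its joint
distribution with $(u,m_1)$ by at most $2\gamma$. By Parseval's identity,
the $\chi^2$ divergence of $m_1\oplus{\rm Gen}(v)$ from uniform is at
most
\[
\beta^2\,2^n\sum_{m_1}\Pr(m_1)^2\le\beta^22^\Delta\le\gamma^2 .
\]
Thus the distribution $q_u$ of $h_u(m_1,m_2)$ has a distance $\nu_u$ from
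uniform whose average over $u$ is at most $3\gamma$.

Each $h_u$ is $2^b$-to-one, so $q_u(m)\le2^{\Delta-n}$. For
$1\le z\le2^\Delta$ we have $z\log z\le(\Delta+2)(z-1)$. Apply this with
$z=2^nq_u(m)$ and drop the terms with $z<1$. The result is
$n-H(q_u)\le(\Delta+2)\nu_u$, whose average is at most $\eps/2$.

Now take an arbitrary state, and define $S_t$ as in Lemma 2 with $n+b$ in
place of $n$. If $p_t(S_t)\le1/2$, the preceding bound applies to $p_t$
conditioned on the complement of $S_t$. By concavity of entropy, the
average over $u$ of $n-H(h_u(m_1,m_2))$ is then at most
$n\,p_t(S_t)+\eps/2$. If $p_t(S_t)>1/2$, it is at most
$n\le2n\,p_t(S_t)$. Equations (\ref{eq:deficit}) and (\ref{eq:heavy}) now
give $I_c(\rho)\le4n/L+\eps/2$. Including the coins in Bob's system, as
in Theorem 1(b), adds at most $n/L$. The total is at most $\eps$. $\Box$

\subsection{Two-way communication}

We prove Theorem 2. In this subsection information is measured in nats.
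Write $\Lambda=2^l$ and $I_0=I_c(\rho)\ln2$, where $I_c(\rho)$ is still
in bits.

We start from the decomposition of Yao and Kremer \cite{YK}. Replace all
local operations by isometries, and insert $\proj0+\proj1$ on each
transmitted qubit. The protocol becomes the isometry
\[
V=\sum_{\tau\in\{0,1\}^l}A_\tau\ot B_\tau .
\]
Here $A_\tau$ is a product of Alice's isometries, the bras $\bra{\tau_i}$
for qubits she sends, and the kets $\ket{\tau_i}$ for qubits she
receives. Thus $\|A_\tau\|\le1$, and likewise $\|B_\tau\|\le1$. The
$A_\tau\ot B_\tau$ are the Kraus operators of the protocol in which every
qubit is measured in transit. Classical protocols have this measured
form.

Let $\{M_x\}$ and $\{N_y\}$ be the final measurements, and define
\begin{align*}
q_\tau(x,y)&=\tr\big[(A_\tau^\dag M_xA_\tau\ot
B_\tau^\dag N_yB_\tau)\rho\big],\\
a_\tau(x)&=\tr[A_\tau^\dag M_xA_\tau\rho_A],\\
b_\tau(y)&=\tr[B_\tau^\dag N_yB_\tau\rho_B].
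\end{align*}
Then $q=\sum_\tau q_\tau$ and $r=\sum_\tau a_\tau b_\tau$ are the outcome
distributions of the measured protocol on $\rho$ and on
$\rho_A\ot\rho_B$. Let $\pi_\tau$ and $w_\tau$ be the total weights of
$q_\tau$ and $a_\tau b_\tau$. Both sum to one over $\tau$. Since $q_\tau$
vanishes wherever $a_\tau b_\tau$ does, we discard transcripts with
$w_\tau=0$. Hats will denote normalized distributions.

The function $f(u,v)=u\ln(u/v)-u+v$ is nonnegative. It is convex and
homogeneous, and hence subadditive. For fixed $\tau$, the operators
$A_\tau^\dag M_xA_\tau$ become a POVM when one element is added, and so
do Bob's. The mutual information of these two POVMs on $\rho$ is the sum,
over pairs of outcomes, of $f$ evaluated at the joint probability and the
product of the marginals. Dropping the added outcomes gives
\begin{equation}
\sum_{x,y}f(q_\tau,a_\tau b_\tau)\le I_0 .
\label{eq:onetau}
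\end{equation}

The left side of (\ref{eq:onetau}) equals
\[
\pi_\tau D(\hat q_\tau\|\hat a_\tau\hat b_\tau)+f(\pi_\tau,w_\tau),
\]
where $D(\cdot\|\cdot)$ is the relative entropy. Mutual information is
the least relative entropy to a product distribution, so this is at least
$\pi_\tau$ times the mutual information of $\hat q_\tau$. For a classical
protocol, summing over $\tau$ gives
\[
I(x\!:\!y)\le H(\tau)+I(x\!:\!y\,|\,\tau)\le\ln\Lambda+\Lambda I_0 .
\]
This is the first statement.

For a quantum protocol, let $p$ be the actual outcome distribution. We
use three estimates:
\begin{equation}
p\le\Lambda q,\qquad\sum_{x,y}f(q,r)\le\Lambda I_0,\qquad
r\le\Lambda\,\alpha\beta ,
\label{eq:three}
\end{equation}
where $\alpha(x)$ and $\beta(y)$ are suitable probability distributions.
The first is the Cauchy--Schwarz inequality applied to
\[
p(x,y)=\Big\|\sum_\tau\big(\sqrt{M_x}A_\tau\ot\sqrt{N_y}B_\tau\big)
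\sqrt\rho\,\Big\|_2^2 .
\]
The second follows from (\ref{eq:onetau}) and subadditivity. For the
third, put $c=\sum_\tau\sqrt{w_\tau}\le\sqrt\Lambda$ and
\[
\alpha=\frac1c\sum_\tau\sqrt{w_\tau}\,\hat a_\tau,\qquad
\beta=\frac1c\sum_\tau\sqrt{w_\tau}\,\hat b_\tau .
\]
Keeping only the diagonal terms of the product gives
$\alpha\beta\ge r/c^2$.

Let $z=q/r$ on the support of $p$. By (\ref{eq:three}),
\[
I(x\!:\!y)\le D(p\|\alpha\beta)\le2\ln\Lambda+\sum_{x,y}p\ln z .
\]
Put $\kappa=f(z,1)/z=f(q,r)/q$, so that $\ln z=\kappa+(z-1)/z$. For
$z\ge1$, Taylor's theorem gives $f(z,1)\ge(z-1)^2/2z$. Hence
$\ln z\le\kappa+\sqrt{2\kappa}$, which also holds trivially for $z<1$.
Using (\ref{eq:three}) again,
\[
\sum_{x,y}p\,\kappa\le\Lambda\sum_{x,y}f(q,r)\le\Lambda^2I_0 .
\]
Concavity of the square root now yields
\[
I(x\!:\!y)\le2\ln\Lambda+\Lambda^2I_0+\Lambda\sqrt{2I_0}\,.
\]
Dividing by $\ln2$ gives (\ref{eq:quantum}). $\Box$

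\end{document}
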